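\documentclass[11pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,boxruled,lined,noend]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\run}{\mathsf{run}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\ppm}{\textsc{PPM}}

\title{A Simple Algorithm for Permutation Pattern Matching in Texts with Few Alternating Runs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bruner and Lackner showed that one can decide in time $\bigO(1.79^{\run(T)}\cdot n\cdot k)$ whether an $n$-permutation $T$ contains a $k$-permutation $P$ as a pattern, where $\run(T)$ is the number of alternating runs of $T$.
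We give a short, self-contained proof of this theorem.
It consists of one recurrence with two terms and one binomial estimate, and it does not use the runs of the pattern.
The same proof lowers the base from $1.79$ to $1.62$ and counts the occurrences of $P$.
\end{abstract}

\section{Introduction}

Patterns in permutations have been studied since Knuth used them to describe what a stack can sort~\cite{Knuth}.
A permutation $T$ contains the pattern $P$ if some subsequence of $T$ is ordered in the same way as $P$.
For instance, $385169274$ contains $2413$ because of its subsequence $3514$.
The corresponding algorithmic problem is \textsf{NP}-complete~\cite{BBL}:

\begin{center}
\fbox{\parbox{0.9\textwidth}{
\textsc{Permutation Pattern Matching} (\ppm)\smallskip\\
\begin{tabular}{rl}
\textit{Instance:} & An $n$-permutation $T$ and a $k$-permutation $P$, where $1\le k\le n$.\\
\textit{Question:} & Does the text $T$ contain the pattern $P$?
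\end{tabular}}}
\end{center}

The problem becomes tractable when the text seldom changes direction.
Bruner and Lackner~\cite{BL} solve it in time $\bigO(1.79^{\run(T)}\cdot n\cdot k)$, where $\run(T)$ counts the alternating runs of $T$.
Their proof is long.
It enumerates \emph{matching functions}, which assign a stretch of the text to every run of the pattern.
For each of them it runs a dynamic program, which is pruned by means of representative elements and a dominance relation between partial matchings.
An optimization involving the Lambert function then bounds the size of the table.

None of these steps is needed.
We go through the text from its smallest to its largest element and either skip or use each one.
An element that is used splits the remaining problem into a left and a right part.
Being the smallest element still present, it splits the text exactly as one of the valleys, or one of the two ends, does.
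Hence only few different subproblems ever arise.

\paragraph*{Contributions.}
\begin{itemize}
\item We prove the theorem of Bruner and Lackner from first principles, using three short lemmas.
\item The proof gives the better runtime $\bigO(1.62^{\run(T)}\cdot n\cdot k)$.
\item Since no partial solution is ever discarded in favor of another, the algorithm also counts the occurrences of $P$ in $T$.
\end{itemize}

\paragraph*{Related work.}
The closest work is~\cite{BL}, which to our knowledge contains the only earlier proof of such a bound in terms of $\run(T)$.
We take two ideas from it.
The first is to match the pattern in increasing order of values while confining parts of it to stretches of the text.
The second is that two elements of a V-shaped stretch lie on the same side of every element larger than both; Lemma~\ref{lem:cut} is a variant of this observation.
What is new is the choice of subproblems.
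Our stretches belong to the unmatched parts of the pattern, not to its runs, and they shrink during the computation instead of being guessed beforehand.

Simpler and faster algorithms are known if time is measured in $n$ alone.
Kozma~\cite{Kozma19} and Berendsohn, Kozma and Marx~\cite{BKM} achieve $\bigO(1.6181^n)$, and Gawrychowski and Rzepecki~\cite{GR} achieve $\bigO(1.415^n)$.
These algorithms guess, exactly or nearly, where every second element of the pattern goes, and they give no fixed-parameter bound in $\run(T)$.
Recently, Kozma~\cite{Kozma26} showed that a subexponential algorithm for \#3SAT yields one for \ppm, again in terms of $n$.
For the parameter $k$, fixed-parameter tractability is due to Guillemot and Marx~\cite{GM}.

Dynamic programs that remember only the boundary of a partial matching go back to Albert et al.~\cite{AAAH} and to Ahal and Rabinovich~\cite{AR}.
The blocks defined below correspond to the slots in the insertion encoding of Albert, Linton and Ru\v{s}kuc~\cite{ALR}.
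The binomial coefficients in Lemma~\ref{lem:count} are of the kind that produces the golden ratio in~\cite{Kozma19,BKM}, where they count different objects.
Our proof uses no result from any of these papers.

\paragraph*{Organization of the paper.}
Section~\ref{sec:prel} fixes the notation.
Section~\ref{sec:alg} introduces the subproblems (Section~\ref{sec:layouts}), states the algorithm (Section~\ref{sec:desc}), and proves its correctness (Section~\ref{sec:correct}) and its runtime (Section~\ref{sec:time}).
Section~\ref{sec:future} poses two questions.

\section{Preliminaries}\label{sec:prel}

We write $[a,b]=\{a,a+1,\ldots,b\}$, which is empty if $a>b$, and $[m]=[1,m]$.
An $m$-permutation is a sequence in which each element of $[m]$ occurs once.
The words \emph{smaller} and \emph{larger} refer to values, and \emph{left} and \emph{right} to positions.
For a map $M$ and a sequence $B$, the sequence $M(B)$ is obtained by applying $M$ to each element of $B$.

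\begin{definition}
A \emph{matching} of $P$ into $T$ is a strictly increasing map $M\colon[k]\to[n]$ such that $M(P)$ is a subsequence of $T$.
The text $T$ \emph{contains} $P$ if there is a matching.
\end{definition}

An \emph{alternating run} of $T$ is a maximal contiguous subsequence that is increasing or decreasing, and $\run(T)$ is the number of these.
We let consecutive runs share an element; this gives the same number as in~\cite{BL}.
A \emph{valley} is an element that has two neighbors in $T$ and is smaller than both.

\begin{example}
Our running example is $T_{\mathit{ex}}=385169274$ with $P_{\mathit{ex}}=2413$.
The text has six runs, namely $38$, $851$, $169$, $92$, $27$ and $74$.
Its valleys are $1$ and $2$.
\end{example}

A problem is \emph{fixed-parameter tractable} for a parameter $p$ if it can be solved in time $f(p)$ times a polynomial in the input size, for some computable $f$.
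As in~\cite{BL}, runtimes refer to a random access machine with unit-cost arithmetic.

\section{The algorithm}\label{sec:alg}

We cut the text at its valleys into \emph{hills}.
In a subproblem, the small elements of the pattern have been removed, and each remaining piece of the pattern has to be matched into its own interval of hills.
The algorithm solves all subproblems by dynamic programming.

\begin{theorem}\label{thm:main}
\ppm{} can be solved in time $\bigO(1.62^{\run(T)}\cdot n\cdot k)$, and a matching can be found within this time if there is one.
In particular, \ppm{} can be solved in time $\bigO(1.79^{\run(T)}\cdot n\cdot k)$ and is fixed-parameter tractable for the parameter $\run(T)$.
\end{theorem}

\begin{corollary}\label{cor:count}
The number of matchings of $P$ into $T$ can be computed with $\bigO(1.62^{\run(T)}\cdot n\cdot k)$ operations on integers of $\bigO(n)$ bits.
\end{corollary}

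\subsection{Hills and layouts}\label{sec:layouts}

Cut $T$ directly after each valley and call the pieces, from left to right, the \emph{hills} $H_1,\ldots,H_h$.
No element of a hill lies between two larger neighbors in that hill.
So every hill increases up to its maximum and decreases afterwards, where either part may be trivial.
Each of the $h-1$ valleys ends a decreasing run and starts an increasing run, and distinct valleys give distinct runs.
Therefore
\begin{equation}\label{eq:h}
2h\le \run(T)+2.
\end{equation}
For an interval $I\subseteq[h]$, let $T_I$ be the concatenation of the hills $H_j$ with $j\in I$.
For an element $\nu$ of $H_j$, we define its \emph{cut} by
\[
c(\nu)=\begin{cases}
j & \text{if $\nu$ is right of the maximum of $H_j$,}\\
j-1 & \text{otherwise.}
\end{cases}
\]
The cut is all that larger elements need to know about the position of $\nu$:

\begin{lemma}\label{lem:cut}
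An element $y>\nu$ is left of $\nu$ in $T$ if and only if it lies in one of the hills $H_1,\ldots,H_{c(\nu)}$.
\end{lemma}

The proof is given in Section~\ref{sec:correct}.
We now turn to the pattern and define the subproblems.

\begin{definition}
Let $\kappa\in[k+1]$ and $\nu\in[n+1]$.
\begin{itemize}
\item The \emph{$\kappa$-blocks} $B_1,\ldots,B_g$ are the maximal nonempty contiguous subsequences of $P$ whose elements are all at least $\kappa$, listed from left to right.
\item A \emph{$\kappa$-layout} is a list $W=(W_1,\ldots,W_g)$ of nonempty intervals in $[h]$, one for each $\kappa$-block, with $\max W_i<\min W_{i+1}$ for all $i<g$.
\item A \emph{$(\kappa,\nu,W)$-matching} is a strictly increasing map $M\colon[\kappa,k]\to[\nu,n]$ such that $M(B_i)$ is a subsequence of $T_{W_i}$ for every $i\in[g]$.
\end{itemize}
We denote the number of $(\kappa,\nu,W)$-matchings by $N(\kappa,\nu,W)$.
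\end{definition}

The only $1$-block is $P$ itself, so the number of matchings of $P$ into $T$ is $N(1,1,([h]))$.
There are no $(k+1)$-blocks, so the only $(k+1)$-layout is the empty list $()$.
The base cases are
\begin{equation}\label{eq:base}
N(k+1,\nu,())=1
\qquad\text{and}\qquad
N(\kappa,n+1,W)=0\quad\text{for }\kappa\le k.
\end{equation}

\begin{example}
The hills of $T_{\mathit{ex}}$ are $3851$, $692$ and $74$.
We have $c(1)=1$ and $c(3)=0$.
The $2$-blocks of $P_{\mathit{ex}}$ are $24$ and $3$.
The $2$-layout $([1,1],[2,3])$ asks us to match $24$ into $3851$ and $3$ into $69274$.
\end{example}

\subsection{Algorithm description}\label{sec:desc}

The following definition says what happens to a layout when $\kappa$ is matched to $\nu$.

\begin{definition}\label{def:split}
Let $\kappa\in[k]$ and $\nu\in[n]$, and let $W$ be a $\kappa$-layout.
Write the $\kappa$-block containing $\kappa$ as $B_i=L\,\kappa\,R$, and let $W_i=[a,b]$.
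The \emph{split} of $W$ at $(\kappa,\nu)$ is the list $W'$ obtained by replacing $W_i$ with the two intervals
\[
[a,c(\nu)]\qquad\text{and}\qquad[c(\nu)+1,b],
\]
where the first is omitted if $L$ is empty and the second is omitted if $R$ is empty.
The split is \emph{legal} if $\nu$ occurs in $T_{[a,b]}$ and no interval of $W'$ is empty.
\end{definition}

If $\nu$ occurs in $T_{[a,b]}$, then $a-1\le c(\nu)\le b$, so the two displayed intervals partition $[a,b]$.
The $(k\!+\!1)$-st or any earlier set of blocks arises from the previous one in the same way: to pass from the $\kappa$-blocks to the $(\kappa+1)$-blocks, replace $B_i$ with $L$ and $R$ and omit those that are empty.
Thus a legal split is a $(\kappa+1)$-layout.

\begin{lemma}\label{lem:rec}
In the situation of Definition~\ref{def:split},
\[
N(\kappa,\nu,W)=N(\kappa,\nu+1,W)+
\begin{cases}
N(\kappa+1,\nu+1,W') & \text{if the split is legal,}\\
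0 & \text{otherwise.}
\end{cases}
\]
\end{lemma}

This lemma is also proved in Section~\ref{sec:correct}.
Algorithm~\ref{alg:main} evaluates the recurrence.

\begin{algorithm}[ht]
\DontPrintSemicolon
$N(k+1,\nu,())\leftarrow 1$ for all $\nu\in[n+1]$\;
\For{$\kappa\leftarrow k,\ldots,1$}{
  \ForEach{$\kappa$-layout $W$}{
    $N(\kappa,n+1,W)\leftarrow 0$\;
    \For{$\nu\leftarrow n,\ldots,1$}{
      $N(\kappa,\nu,W)\leftarrow N(\kappa,\nu+1,W)$\;
      \If{the split $W'$ of $W$ at $(\kappa,\nu)$ is legal}{
        $N(\kappa,\nu,W)\leftarrow N(\kappa,\nu,W)+N(\kappa+1,\nu+1,W')$\;
      }
    }
  }
}
\Return{$N(1,1,([h]))$}
\caption{Counting the matchings of $P$ into $T$}
\label{alg:main}
\end{algorithm}

\begin{example}
The occurrence $3514$ of $P_{\mathit{ex}}$ in $T_{\mathit{ex}}$ corresponds to the following path through the recurrence.
\begin{center}
\begin{tabular}{c|c|l|l|l}
$\kappa$ & $\nu$ & $\kappa$-blocks & layout & step\\ \hline
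1 & 1 & $2413$ & $([1,3])$ & $M(1)=1$\\
2 & 2 & $24,\ 3$ & $([1,1],[2,3])$ & skip $\nu$\\
2 & 3 & $24,\ 3$ & $([1,1],[2,3])$ & $M(2)=3$\\
3 & 4 & $4,\ 3$ & $([1,1],[2,3])$ & $M(3)=4$\\
4 & 5 & $4$ & $([1,1])$ & $M(4)=5$\\
5 & 6 & none & $()$ & base case
\end{tabular}
\end{center}
\end{example}

\subsection{Correctness}\label{sec:correct}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
Let $\nu$ lie in $H_j$.
Since $c(\nu)\in\{j-1,j\}$, the claim holds for every $y$ outside $H_j$.
So let $y>\nu$ lie in $H_j$.
If $c(\nu)=j$, then $H_j$ decreases from $\nu$ onwards, and $y$ is left of $\nu$.
If $c(\nu)=j-1$, then $H_j$ increases up to $\nu$, and $y$ is right of $\nu$.
Both cases agree with the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rec}]
The $(\kappa,\nu,W)$-matchings with $M(\kappa)>\nu$ are exactly the $(\kappa,\nu+1,W)$-matchings.
It remains to count those with $M(\kappa)=\nu$.
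There are none unless $\nu$ occurs in $T_{[a,b]}$, so assume that it does.

A strictly increasing map $M\colon[\kappa,k]\to[\nu,n]$ with $M(\kappa)=\nu$ is the same as a strictly increasing map $M'\colon[\kappa+1,k]\to[\nu+1,n]$, namely its restriction.
The conditions on the blocks other than $B_i$ are identical for $M$ and $M'$.
The condition on $B_i$ is that $M'(L)\,\nu\,M'(R)$ is a subsequence of $T_{[a,b]}$.
All values of $M'$ are larger than $\nu$, so by Lemma~\ref{lem:cut} this holds if and only if
\[
M'(L)\text{ is a subsequence of }T_{[a,c(\nu)]}
\quad\text{and}\quad
M'(R)\text{ is a subsequence of }T_{[c(\nu)+1,b]}.
\]
If the split is not legal, then a nonempty $L$ or $R$ has received an empty interval, and no $M'$ qualifies.
If it is legal, then the maps that qualify are exactly the $(\kappa+1,\nu+1,W')$-matchings.
\end{proof}

Algorithm~\ref{alg:main} reads only entries that it has already computed.
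By~\eqref{eq:base} and Lemma~\ref{lem:rec}, it returns the number of matchings of $P$ into $T$.

\subsection{Runtime}\label{sec:time}

Let $\varphi=(1+\sqrt5)/2<1.62$, so that $1+\varphi=\varphi^2$.

\begin{lemma}\label{lem:count}
For every $\kappa$ there are at most $\varphi^{2h}$ $\kappa$-layouts.
\end{lemma}

\begin{proof}
Let $g$ be the number of $\kappa$-blocks.
A layout is given by its endpoints
\[
1\le a_1\le b_1<a_2\le b_2<\cdots<a_g\le b_g\le h.
\]
Adding $i-1$ to $a_i$ and $i$ to $b_i$ is a bijection onto the strictly increasing sequences of length $2g$ in $[h+g]$.
By the binomial theorem, the number of layouts is thus
\[
\binom{h+g}{2g}\le\frac{(1+\varphi)^{h+g}}{\varphi^{2g}}=\varphi^{2h}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:count}]
The hill and the cut of every element of $T$ are found in total time $\bigO(n)$.
For each $\kappa$, one scan of $P$ determines $g$, the index $i$ of the block containing $\kappa$, and whether $L$ and $R$ are empty.
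These scans take time $\bigO(k^2)\subseteq\bigO(n\cdot k)$.

For each $\kappa$ we list the $\kappa$-layouts in lexicographic order.
A layout consists of at most $2h$ numbers, and the bijection above lets us generate the list in time $\bigO(h)$ per layout.
A split is formed and tested for legality in time $\bigO(h)$.
It is then located in the list for $\kappa+1$ by binary search, with $\bigO(h)$ comparisons of cost $\bigO(h)$ each.
By Lemma~\ref{lem:count} the table has $\bigO(\varphi^{2h}\cdot n\cdot k)$ entries.
Using~\eqref{eq:h} and $\varphi<1.62$, the total number of operations is
\[
\bigO(\varphi^{2h}\cdot h^2\cdot n\cdot k)\subseteq\bigO(1.62^{\run(T)}\cdot n\cdot k).
\]
An increasing map is determined by its image, so no entry exceeds $2^n$.
This proves the corollary.

To solve \ppm{} it suffices to store one bit per entry, which tells whether the entry is positive.
If $N(1,1,([h]))$ is positive, we start there and repeatedly move to a positive summand in Lemma~\ref{lem:rec}, setting $M(\kappa)=\nu$ whenever we take the second one.
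We reach $\kappa=k+1$ after at most $n$ steps, and by the proof of that lemma $M$ is a matching.
\end{proof}

\begin{remark}
Avoiding matching functions has a further benefit.
In the arXiv version of~\cite{BL}, the first lemma of Section~3.4 bounds their number by $(\sqrt2)^{\run(T)}$, and this bound appears to be too small.
Suppose that $P$ and $T$ have $p$ and $t$ runs and that both begin with an increasing run.
The definition given there admits a matching function for every sequence $1=s_1<\cdots<s_p\le t$ with $s_i\equiv i\pmod 2$, where $s_i$ is the run of $T$ at which the $i$-th stretch starts.
For $p=10$ and $t=20$ there are $\binom{14}{9}=2002>2^{10}$ such sequences.
Theorem~\ref{thm:main} establishes the runtime bound stated in~\cite{BL} independently of that lemma.
\end{remark}

\section{Research directions}\label{sec:future}

For the parameter $n$, the algorithm of Gawrychowski and Rzepecki~\cite{GR} has base $\sqrt2$ and needs only linear space.
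This suggests two questions.
First, can the base $\sqrt2$ also be reached for the parameter $\run(T)$?
Second, our table is exponentially large in $\run(T)$, with a larger base than the tables in~\cite{BL}.
Can a runtime of $2^{\bigO(\run(T))}\cdot n^{\bigO(1)}$ be achieved in polynomial space?

\end{document}
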